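\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\begin{document}

\title[Commutators in $p$-adic special linear groups]{Products of cyclic matrices with an application to commutators in $p$-adic special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

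In 2010, Liebeck, O'Brien, Shalev and Tiep \cite{LOST} completed the proof of Ore's conjecture that every element of a non-abelian finite simple group is a commutator. Their theorem has prompted the same question for infinite groups which are built from finite groups of Lie type. The basic examples are the compact groups $\SL_n(\Z_p)$, where $\Z_p$ is the ring of $p$-adic integers. We use the following terminology.

\begin{definition}
A group $G$ has the \emph{Ore property} if for every $g\in G$ there are $x,y\in G$ with $g=x^{-1}y^{-1}xy$.
\end{definition}

A group with the Ore property is perfect. This excludes $\SL_2(\Z_2)$ and $\SL_2(\Z_3)$, which map onto the soluble groups $\SL_2(2)$ and $\SL_2(3)$. Our subject is the conjecture of Shalev that all the other groups $\SL_n(\Z_p)$ have the Ore property (see \cite{Shalev,AGKS}). We prove it in full.

\begin{theorem}\label{main}
Let $p$ be a prime and $n\ge2$, with $p>3$ if $n=2$. Then every element of $\SL_n(\Z_p)$ is a commutator of two elements of $\SL_n(\Z_p)$.
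\end{theorem}

It follows that no congruence condition prevents an element of $\SL_n(\Z)$, $n\ge 3$, from being a commutator.

\begin{corollary}\label{cor}
For $n\ge3$, the group $\SL_n(\widehat{\Z})$ and all finite quotients of $\SL_n(\Z)$ have the Ore property. In particular, so does $\SL_n(\Z/m\Z)$ for every $m\geq 1$.
\end{corollary}

Most of the argument applies to other local rings, including those of positive characteristic, and Theorem~\ref{main} is a special case of the next result.

\begin{theorem}\label{general}
Let $\cO$ be a complete discrete valuation ring with residue field $\GF(q)$, and let $n\ge2$ with $(n,q)\ne(2,2),(2,3)$. Then $\SL_n(\cO)$ has the Ore property in each of the following cases.
\begin{enumerate}
\item $q$ is odd or $n$ is odd.
\item The odd part of $n$ does not divide $q-1$.
\item $\cO=\Z_2$.
\end{enumerate}
\end{theorem}

Some restriction is needed when $q$ and $n$ are both even, as Lemma~\ref{sharp} shows. We do not decide all of the cases left out of Theorem~\ref{general}.

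The closest earlier results known to us are these.
\begin{itemize}
\item Commutators in $\SL_n$ over a field were determined by R.~C.~Thompson in \cite{Thompson} and its sequels. Sourour \cite{Sourour} gave a short treatment for large fields, based on triangular factorizations.
\item Vaserstein and Wheland \cite{VW} showed that, for $n\ge3$, every element of $\SL_n$ over a commutative ring of stable rank one is a product of two commutators.
\item Avni, Gelander, Kassabov and Shalev \cite{AGKS} studied word values in $p$-adic groups by Hensel lifting. They obtained the conjecture for elements which are non-scalar modulo $p$ when $p$ is large compared with $n$, and the Ore property for $\PSL_n(\Z_p)$ when $n$ is a proper divisor of $p-1$.
\item The additive analogue, that a matrix of trace zero has the form $XY-YX$, was proved over $\Z$ by Laffey and Reams \cite{LR} and over principal ideal domains by Stasinski \cite{Stasinski}.
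\end{itemize}
Recently, Roy and Singh \cite{RS} have studied Engel words on $\SL_2$ over local rings. None of these results is used in our proof.

Our starting point is the method by which Fairbairn, Magaard and Parker \cite{FMP}, and independently Guralnick and Malle \cite{GM}, constructed Beauville structures. It has two parts. A theorem of Gow \cite{Gow} supplies two regular semisimple elements, in classes of our choosing, with a prescribed semisimple product. The classes are then chosen to act irreducibly on a large subspace, which leaves very few subgroups that can contain both elements. In \cite{FMP} this forces the two elements to generate the group. We need only that their common centralizer is scalar, for this is the condition under which Hensel's lemma lifts a solution from the residue field.

\begin{definition}
Let $k$ be a field. An $n\times n$ matrix over $k$ is \emph{cyclic} if its minimal polynomial has degree $n$. It is \emph{admissible} if it is cyclic, has determinant $1$, and its characteristic polynomial has an irreducible factor of multiplicity one.
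\end{definition}

\begin{theorem}\label{pairs}
Let $k=\GF(q)$ and $n\ge2$, with $(n,q)\ne(2,2),(2,3)$, and let $g\in\SL_n(q)$ be non-scalar. Then there are admissible matrices $x$ and $x'$ with the same characteristic polynomial such that $g=x^{-1}x'$ and $k[x]\cap k[x']=k$.
\end{theorem}

Products of cyclic classes over fields have been studied by Lev \cite{Lev} and Nielsen \cite{Nielsen}. What matters for us in Theorem~\ref{pairs} is the last condition, together with the fact that $q$ may be as small as $2$.

We apply the theorem in the following way. To write $g\in\SL_n(\cO)$ as a commutator, we look for $x\in\SL_n(\cO)$ such that $x$ and $xg$ are cyclic and have the same characteristic polynomial. This is a system of $n-1$ equations. If $g$ is non-scalar over the residue field, then Theorem~\ref{pairs} provides a non-singular solution there, and admissibility lets us conjugate $x$ to $xg$ by a matrix of determinant $1$. If $g$ is congruent to a scalar $z$, then the equations degenerate, in a way which depends on the order of $z$. After rescaling they become linear conditions on traces. In this case $x$ may be forced to have an inseparable characteristic polynomial over the residue field, and the determinant of the conjugating matrix has to be controlled separately.

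Section~\ref{S2} contains Gow's theorem and some lemmas on cyclic matrices. In Section~\ref{S3} we work over a finite field, and prove Theorem~\ref{pairs} and two additive counterparts. Elements of $\SL_n(\cO)$ with non-scalar reduction are treated in Section~\ref{S4}, and those with scalar reduction in Section~\ref{S5}. Section~\ref{S6} deduces the main results. The proofs use neither computers nor the classification of the finite simple groups.

\section{Preliminary results}\label{S2}

Throughout, $\cO$ is a complete discrete valuation ring with uniformizer $\pi$, valuation $\val$ and residue field $k=\GF(q)$ of characteristic $p$. A bar denotes reduction modulo $\pi$. Matrices act on column vectors, and scalars are identified with scalar matrices. We write $X^h=h^{-1}Xh$ and $[X,Y]=XY-YX$. A matrix over $k$ is \emph{irreducible} if its characteristic polynomial is. Recall that two cyclic matrices over $k$ with the same characteristic polynomial are conjugate, and that the centralizer of a cyclic matrix $x$ is $k[x]$.

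Gow proved the following theorem for simple groups. The quasisimple version is \cite[Theorem 2.6]{FMP}.

\begin{theorem}[Gow]\label{gow}
If $R_1$ and $R_2$ are classes of regular semisimple elements in a finite quasisimple group $G$ of Lie type, then $R_1R_2$ contains every non-central semisimple element of $G$.
\end{theorem}

\begin{lemma}\label{irred}
For every $s\ge1$ and $\lambda\in k^\times$ there is a monic irreducible polynomial of degree $s$ over $k$ with constant term $\lambda$. In particular, $\SL_s(q)$ contains irreducible matrices.
\end{lemma}

\begin{proof}
We may assume that $s\ge2$. Each fibre of the norm $\GF(q^s)^\times\to k^\times$ has $1+q+\dots+q^{s-1}$ elements, whereas the proper subfields containing $k$ have at most $q+\dots+q^{\lfloor s/2\rfloor}$ elements between them. So each fibre contains a generator of $\GF(q^s)$ over $k$.
\end{proof}

\begin{lemma}\label{gowSL}
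Let $s\ge2$ and let $A\in\SL_s(q)$ be semisimple. If $A$ is non-scalar or $A=1$, then there is an irreducible $x\in\SL_s(q)$ such that $xA$ is conjugate to $x$.
\end{lemma}

\begin{proof}
The case $A=1$ is Lemma~\ref{irred}, so let $A$ be non-scalar. If $\SL_s(q)$ is quasisimple, let $R$ be the class of an irreducible element. This class is regular semisimple, and $A\in R^{-1}R$ by Theorem~\ref{gow}. In $\SL_2(2)$, the element $A$ has order $3$ and we take $x=A$. In $\SL_2(3)$, it lies in the quaternion subgroup, and we take $x$ of order $4$ outside $\langle A\rangle$.
\end{proof}

\begin{lemma}\label{corner}
Let $y$ be a cyclic transformation of a $k$-space $V$ of dimension $s\ge2$, and let $\psi\in k[T]$ be monic of degree $s-1$. There is a decomposition $V=V_1\oplus V_2$ with $\dim V_2=1$ relative to which the top left block of $y$ is cyclic with characteristic polynomial $\psi$, and the bottom left block is non-zero.
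\end{lemma}

\begin{proof}
Let $v$ be a cyclic vector, and take $V_1=\langle v,yv,\dots,y^{s-2}v\rangle$ and $V_2=\langle\psi(y)v\rangle$. The components of $y(y^{s-2}v)$ in $V_1$ and $V_2$ are $(y^{s-1}-\psi(y))v$ and $\psi(y)v$.
\end{proof}

For an $n\times n$ matrix $x$ over a commutative ring we write
$$\det(T-x)=T^n+c_1(x)T^{n-1}+\dots+c_n(x),$$
and we associate with this polynomial the polynomials
$$P_i(T)=T^i+c_1(x)T^{i-1}+\dots+c_{i-1}(x)T\qquad(1\le i\le n).$$

\begin{lemma}\label{deriv}
Modulo $\epsilon^2$, both $c_i(x(1+\epsilon Y))$ and $c_i((1+\epsilon Y)x)$ are equal to $c_i(x)-\epsilon\,\tr(P_i(x)Y)$.
\end{lemma}

\begin{proof}
The two matrices have the same characteristic polynomial. Modulo $\epsilon^2$ it is $\det(T-x)-\epsilon\,\tr(\mathrm{adj}(T-x)xY)$, and $\mathrm{adj}(T-x)x=\sum_iT^{n-i}P_i(x)$ by the Cayley--Hamilton theorem.
\end{proof}

We use Hensel's lemma in the following standard form.

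\begin{theorem}[Hensel]\label{hensel}
Let $\Phi_1,\dots,\Phi_s$ be polynomials over $\cO$ in variables $t_1,\dots,t_r$ and in the entries of $h$ and $h^{-1}$, where $h\in\GL_n$. Suppose that their reductions have a common zero in $k^r\times\GL_n(k)$ at which their differentials are linearly independent. Then this point lifts to a common zero in $\cO^r\times\GL_n(\cO)$.
\end{theorem}

For $x\in\SL_n(\cO)$, set $N(x)=\{\det b\mid b\in\cO[x]^\times\}$. This is a closed subgroup of $\cO^\times$, as $\cO[x]^\times$ is compact.

\begin{lemma}\label{norm}
Let $x,g\in\SL_n(\cO)$ and $x'=xg$. Suppose that $\ov x$ and $\ov{x'}$ are cyclic and that $x$ and $x'$ have the same characteristic polynomial $f$.
\begin{enumerate}
\item There is $y\in\GL_n(\cO)$ with $x'=yxy^{-1}$. If $\det y\in N(x)$, then $g$ is a commutator in $\SL_n(\cO)$.
\item If $\ov f$ has an irreducible factor of multiplicity exactly $\mu$, then $N(x)$ contains all $\mu$th powers of units.
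\end{enumerate}
In particular, $g$ is a commutator in $\SL_n(\cO)$ if $\ov x$ is admissible.
\end{lemma}

\begin{proof}
By lifting cyclic vectors we see that $x$ and $x'$ are both conjugate to multiplication by $T$ on $R=\cO[T]/(f)$. Hence $y$ exists. If $\det y=\det b$ with $b\in\cO[x]^\times$, then $y_1=yb^{-1}$ lies in $\SL_n(\cO)$ and $g=x^{-1}y_1xy_1^{-1}$. This proves (i).

Let the factor in (ii) have degree $s$. As $\cO$ is complete, $R=R_1\times R_2$, where $R_1$ is local, has rank $s\mu$ over $\cO$, and has residue field $\GF(q^s)$. By Hensel's lemma, $R_1$ contains the unramified extension $\cO'$ of $\cO$ of degree $s$, and it is free of rank $\mu$ over $\cO'$. For a unit $b$ of $\cO'$, multiplication by $(b,1)$ on $R$ has determinant $N_{\cO'/\cO}(b)^\mu$. The norm from an unramified extension is surjective on units \cite[Chapter V, \S2]{Serre}, and (ii) follows.
\end{proof}

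The set of commutators of $\SL_n(\cO)$ is invariant under conjugation by $\GL_n(\cO)$, so we are free to replace $g$ by any $g^h$.

\section{Cyclic matrices over finite fields}\label{S3}

In this section $V=k^n$ with $n\ge2$. The first lemma is where irreducibility restricts a common centralizer.

\begin{lemma}\label{link}
Let $x_i$ be a transformation of a $k$-space $V_i$ for $i=1,2$, and let $C:V_1\to V_2$ be a linear surjection. Suppose that $w\in V_2^*$ is an eigenvector for $x_2$ and that $wC$ is a cyclic vector for $x_1$ on $V_1^*$. If $a_i\in k[x_i]$ and $a_2C=Ca_1$, then $a_1$ and $a_2$ are the same scalar. A suitable $w$ exists whenever $x_1$ is irreducible and $x_2$ has an eigenvalue in $k$.
\end{lemma}

\begin{proof}
We have $wa_2=\lambda w$ for some $\lambda\in k$. Hence $wCx_1^j(a_1-\lambda)=0$ for all $j$, and so $a_1=\lambda$. Now $(a_2-\lambda)C=0$, which gives $a_2=\lambda$. For the last statement, $wC\ne0$ for every non-zero $w$, and all non-zero vectors are cyclic for an irreducible transformation.
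\end{proof}

To apply Gow's theorem to an element which is not semisimple, we use a block form of the triangular factorizations in \cite{Sourour,VW}.

\begin{proof}[Proof of Theorem~\ref{pairs}]
Decompose $V$ into cyclic summands according to the invariant factors of $g$. Let $r$ be the number of summands of dimension at least $2$. Then $r\ge1$, as $g$ is non-scalar. Apply Lemma~\ref{corner} to each of these summands, using Lemma~\ref{irred} to make the top left block irreducible and of the same determinant as $g$ has on that summand. The Schur complement of this block is then the $1\times1$ matrix $1$.

Let $V_2$ be the sum of the $r$ lines so obtained. Let $V_1$ be the sum of their complements and of the $1$-dimensional summands, and set $n_1=\dim V_1$. Then $n_1\ge n/2$ and
$$g=\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}1&0\\CA^{-1}&1\end{pmatrix}\begin{pmatrix}A&B\\0&1\end{pmatrix},$$
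where $A\in\SL(V_1)$ is semisimple and $C$ is surjective.

We claim that there are cyclic $x_i\in\GL(V_i)$, with characteristic polynomials $f_i$, such that
\begin{enumerate}
\item $f_1$ is squarefree and coprime to $f_2$, and $\det x_1\det x_2=1$;
\item $x_1A$ is conjugate to $x_1$; and
\item $x_1$, $x_2$ and $C$ satisfy the hypothesis of Lemma~\ref{link}.
\end{enumerate}
If $n=2$, then $A=1$ and we take $x_1=\lambda$ and $x_2=\lambda^{-1}$ with $\lambda^2\ne1$, which is possible as $q\geq4$. Assume that $n\ge3$, so that $n_1\ge2$. If $A$ is non-scalar or $A=1$, we take $x_1$ from Lemma~\ref{gowSL} and let $x_2$ be a unipotent Jordan block.

It remains to consider $A=\lambda$, where $\lambda\in k^\times$ has order $\ell>1$. Then $\ell$ divides $n_1$ and is prime to $p$. Let $F$ be monic and irreducible of degree $n_1/\ell$ with $F(0)=-\lambda$, and put
$$f_1=F(T^\ell),\qquad \nu=(-1)^{n_1+1}\lambda^{-1},\qquad f_2=(T-1)^{r-1}(T-\nu).$$
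Then $f_1$ is squarefree and the determinant condition holds. If $n_1>\ell$, then $f_1$ has no root in $k$. If $n_1=\ell$, then $f_1=T^\ell-\lambda$ and $\nu^\ell=1$. In both cases $f_1$ and $f_2$ are coprime. Every cyclic $x_1$ with characteristic polynomial $f_1$ is conjugate to $\lambda x_1$. We may therefore first choose $x_2$ and an eigenvector $w\in V_2^*$, and then choose $x_1$ so that $wC$ is a cyclic vector. This proves the claim.

Now set
$$x=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix}\begin{pmatrix}1&0\\-CA^{-1}&1\end{pmatrix},\qquad
x'=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix}\begin{pmatrix}A&B\\0&1\end{pmatrix}.$$
Then $x^{-1}x'=g$. By (i) and (ii), both matrices are admissible with characteristic polynomial $f_1f_2$. Let $a\in k[x]\cap k[x']$. As $a$ is both block lower triangular and block upper triangular, $a=\diag(a_1,a_2)$ with $a_i\in k[x_i]$. It commutes with $g$, so $a_2C=Ca_1$. By Lemma~\ref{link}, $a$ is scalar.
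\end{proof}

We turn to the additive problem. As in \cite{LR,Stasinski}, the aim is to make a given matrix orthogonal to the powers of a cyclic matrix. We say that $x$ is \emph{orthogonal} to $X$ if $\tr(aX)=0$ for all $a\in k[x]$, and \emph{transverse} to $X$ if the only elements of $k[x]$ which commute with $X$ are the scalars. A matrix is \emph{primary} if its characteristic polynomial is a power of an irreducible polynomial.

\begin{lemma}\label{nonprimary}
If $X$ has trace zero and is not primary, then some irreducible element of $\SL_n(q)$ is orthogonal and transverse to $X$.
\end{lemma}

\begin{proof}
Let $U$ be a primary component of $V$ for $X$, and let $u=\dim U$. Choose an irreducible $x\in\SL_n(q)$ with a cyclic vector $v$ such that $U=\langle v,xv,\dots,x^{u-1}v\rangle$. Suppose that $a$ is a polynomial in $x$ of degree $j$, where $1\le j<n$. If $j\ge u$, then $av\notin U$, and if $j<u$, then $ax^{u-j}v\notin U$. So only the scalars in $k[x]$ stabilize $U$.

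Let $\mathfrak n=\{Y\mid YV\le U,\ YU=0\}$. Its annihilator under the trace form is the stabilizer of $U$. Therefore every linear functional on $k[x]$ which vanishes on $k$ has the form $a\mapsto\tr(aY)$ with $Y\in\mathfrak n$. As $\tr X=0$, there is $Y\in\mathfrak n$ such that $x$ is orthogonal to $X+Y$. The characteristic polynomials of $X$ on $U$ and on $V/U$ are coprime. Hence $X+Y$ is conjugate to $X$ and has $U$ as a primary component. Any matrix commuting with $X+Y$ stabilizes $U$, so $x$ is transverse to $X+Y$. A conjugate of $x$ now has the required properties.
\end{proof}

\begin{theorem}\label{additive}
Suppose that $(n,q)\ne(2,2),(2,3)$ and that $X$ is non-scalar of trace zero. Then some admissible matrix is orthogonal and transverse to $X$.
\end{theorem}

\begin{proof}
If $n=2$, then $X$ has zero diagonal in a basis $v,Xv$, and we take $\diag(\lambda,\lambda^{-1})$ with $\lambda^2\ne1$. So let $n\ge3$. By Lemma~\ref{nonprimary} we may assume that $X$ is primary.

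It suffices to find a decomposition $V=V_1\oplus V_2$, with $\dim V_1\ge2$ and $V_2\ne0$, for which the blocks $X_{ij}$ of $X$ have the following properties: $X_{22}=0$, the map $X_{21}:V_1\to V_2$ is surjective, and some irreducible $x_1\in\SL(V_1)$ is orthogonal to $X_{11}$. For then we let $x_2$ be a unipotent Jordan block on $V_2$ and put $x=\diag(x_1,x_2)$. This matrix is admissible and orthogonal to $X$, and it is transverse to $X$ by Lemma~\ref{link}.

If $X^2=0$, take $V_2=XV$ and let $V_1$ be any complement. Then $X_{11}=0$ and all the conditions hold.

Suppose that $X^2\ne0$, and let $s\geq2$ be the degree of the minimal polynomial of $X$. Write $X=X_0\oplus X_1$ with $X_0$ cyclic of size $s$, and put $\tau=\tr X_0$. Apply Lemma~\ref{corner} to $X_0$, with a polynomial $\psi$ whose roots have sum $\tau$, and add the space of $X_1$ to $V_1$. Then $\dim V_2=1$, $X_{22}=0$ and $X_{21}\ne0$. Moreover $X_{11}$ has trace zero and characteristic polynomial $\psi(T)\det(T-X_1)$. By Lemma~\ref{nonprimary}, we are done if $X_{11}$ is not primary. We choose $\psi$ as follows.

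If $s\ge4$, take $\psi=T^{s-3}(T-1)(T-\tau+1)$.

If $s=2$, then $\psi=T-\tau$, and $X_1$ has positive size. Either $X$ has no eigenvalue in $k$, or it has a single eigenvalue $\lambda\ne0$ and $\tau=2\lambda$. In both cases $\tau$ is not an eigenvalue of $X_1$.

If $s=3$ and $2\lambda\ne\tau$ for some $\lambda\in k$, take $\psi=(T-\lambda)(T-\tau+\lambda)$. Otherwise $q$ is even and $\tau=0$. If now $n>3$, take $\psi=(T-\lambda)^2$, where $\lambda\in\{0,1\}$ is not an eigenvalue of $X$.

In all these cases $X_{11}$ is not primary. We are left with $n=s=3$, $q$ even and $\tau=0$, and here we take $\psi=T^2-1$. Then $X_{11}$ is conjugate to the Frobenius automorphism $\sigma$ of $\GF(q^2)$ over $k$. As $\tr(a\sigma)=0$ for all $a\in\GF(q^2)$, we may take $x_1$ to be multiplication by an element of norm $1$ outside $k$.
\end{proof}

If we impose fewer conditions, then the characteristic polynomial and the traces can be prescribed freely.

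\begin{lemma}\label{traces}
Let $X$ be non-scalar and $x$ be cyclic. Let $J\subseteq\{1,\dots,n-2\}$, with $|J|\le n-3$ if $q=2$, and let $t_j\in k$ for $j\in J$. Then there is $h\in\GL_n(q)$ such that $\tr(x^jX^h)=t_j$ for all $j\in J$ and the matrices $[x^j,X^h]$, $j\in J$, are linearly independent.
\end{lemma}

\begin{proof}
Choose $v_0$ so that $W=\langle v_0,Xv_0\rangle$ has dimension $2$, and put $v_1=Xv_0$. We extend to a basis $v_0,\dots,v_{n-1}$ in such a way that the vectors
$$u_j=v_{j+1}-Xv_j\qquad(j\in J)$$
are linearly independent modulo $W$. When choosing $v_{j+1}$ we must avoid a proper subspace and, if $j\in J$, a coset of a subspace of dimension at most $|J|+1$. This can be done, because $q^{n-1}+q^{|J|+1}<q^n$. Replacing $x$ by a conjugate, we may assume that $xv_j=v_{j+1}$ for $j\le n-2$.

For a functional $w$ which vanishes on $W$, let $Y_w$ be the map $v\mapsto w(v)v_0$. If $w'$ is another such functional, then $Y_wY_{w'}=Y_wXY_{w'}=0$. Hence
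$$X_w=(1+Y_w)^{-1}X(1+Y_w)=X+[X,Y_w]\quad\text{and}\quad[X_w,Y_{w'}]=[X,Y_{w'}].$$
For $j\in J$ we have
$$\tr(x^j[X,Y_w])=w(x^jXv_0)-w(Xx^jv_0)=w(u_j).$$
So $w$ can be chosen with $\tr(x^jX_w)=t_j$ for all $j\in J$. If $a=\sum_{j\in J}\lambda_jx^j$ commutes with $X_w$, then
$$0=\tr(a[X_w,Y_{w'}])=w'\Big(\sum_{j\in J}\lambda_ju_j\Big)$$
for all $w'$, and so every $\lambda_j$ is zero.
\end{proof}

\section{Elements with non-scalar reduction}\label{S4}

\begin{theorem}\label{nonscalar}
Suppose that $(n,q)\ne(2,2),(2,3)$ and that $g\in\SL_n(\cO)$ has non-scalar reduction. Then $g$ is a commutator in $\SL_n(\cO)$.
\end{theorem}

\begin{proof}
Write $\ov g=x_0^{-1}x_0'$ as in Theorem~\ref{pairs}, and lift $x_0$ to $x\in\SL_n(\cO)$. Consider the equations
\begin{equation}\label{eq0}
c_i(hxh^{-1}g)=c_i(x)\qquad(1\le i\le n-1)
\end{equation}
in $h\in\GL_n(\cO)$. Modulo $\pi$ they are satisfied by $h=1$. We have
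$$(1+\epsilon Y)x_0(1-\epsilon Y)\ov g\equiv\big(1+\epsilon(Y-x_0Yx_0^{-1})\big)x_0'\pmod{\epsilon^2}.$$
So by Lemma~\ref{deriv} the differential of the $i$th equation at $h=1$ is
$$Y\mapsto-\tr\big((P_i(x_0')-x_0^{-1}P_i(x_0')x_0)Y\big).$$
A linear dependence between these functionals would give a polynomial $P$, with $1\le\deg P\le n-1$, such that $P(x_0')$ commutes with $x_0$. Then $P(x_0')\in k[x_0]\cap k[x_0']=k$, which is impossible as $x_0'$ is cyclic.

By Theorem~\ref{hensel}, \eqref{eq0} has a solution $h\equiv1\pmod\pi$. The matrices $hxh^{-1}$ and $hxh^{-1}g$ have determinant $1$, so they have the same characteristic polynomial. Their reductions are admissible, and Lemma~\ref{norm} completes the proof.
\end{proof}

\section{Elements with scalar reduction}\label{S5}

Throughout this section $(n,q)\ne(2,2),(2,3)$, and $g\in\SL_n(\cO)$ is a non-scalar matrix whose reduction is scalar. Let $e\ge1$ be maximal such that $g$ is scalar modulo $\pi^e$, and write
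$$g=z(1+\pi^eX)\qquad\text{with }z\in\cO^\times.$$
Then $\ov X$ is non-scalar and $z^n\equiv1\pmod{\pi^e}$. Let $d$ be the order of $z$ in $(\cO/\pi^e\cO)^\times$, so that $d$ divides $n$. If $d=1$, we choose $z=1$.

Let $v_0,\dots,v_{n-1}$ be the standard basis of $\cO^n$. Let $x$ be the companion matrix of
$$f=T^n+c_1T^{n-1}+\dots+c_{n-1}T+(-1)^n,$$
so that $x^jv_0=v_j$ for $j<n$ and $\det x=1$. We regard $c_1,\dots,c_{n-1}$ and $h\in\GL_n(\cO)$ as unknowns, and put $x'=xg^h$. By Lemma~\ref{deriv},
$$c_i(x')=z^i(c_i+\pi^eL_i),\qquad L_i\equiv-\tr(P_i(x)X^h)\pmod\pi,$$
where $L_i$ is a polynomial over $\cO$ in the $c_j$ and the entries of $h^{\pm1}$. Thus $x'$ has characteristic polynomial $f$ precisely when, for $1\le i\le n-1$,
\begin{align}
c_i&=\varepsilon_iL_i&&\text{if }d\nmid i,&&\text{where }\varepsilon_i=\pi^e/(z^{-i}-1),\label{eq1}\\
L_i&=\kappa_ic_i&&\text{if }d\mid i,&&\text{where }\kappa_i=(z^{-i}-1)/\pi^e.\label{eq2}
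\end{align}
By the definition of $d$, we have $\varepsilon_i\in\pi\cO$ and $\kappa_i\in\cO$. In particular, \eqref{eq1} reduces modulo $\pi$ to the equation $c_i=0$. The differential of $\ov{L_i}$ with respect to $h$, in the direction $h(1+\epsilon Y)$, is
\begin{equation}\label{eq3}
Y\mapsto-\tr\big([P_i(\ov x),\ov{X^h}]\,Y\big).
\end{equation}

Define the matrix $y$ by $yv_j=(x')^jv_0$ for $0\le j<n$. As $x'\equiv zx\pmod{\pi^e}$, we have
\begin{equation}\label{eq4}
\det y=z^{n(n-1)/2}(1+\pi^eM),
\end{equation}
where $M$ is again a polynomial over $\cO$ in the unknowns. So $y$ is invertible and $\ov{x'}$ is cyclic. If \eqref{eq1} and \eqref{eq2} hold, then $x'=yxy^{-1}$. By Lemma~\ref{norm}, therefore, \emph{$g$ is a commutator provided that \eqref{eq1} and \eqref{eq2} have a solution with $\det y\in N(x)$.} We find such a solution in three subsections, according to the value of $d$.

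\subsection{Scalars of order one}

\begin{lemma}\label{d1}
If $d=1$, then $g$ is a commutator in $\SL_n(\cO)$.
\end{lemma}

\begin{proof}
Here $z=1$, and $\det g=1$ gives $\tr\ov X=0$. The equations to be solved are $L_i=0$ for $1\le i\le n-1$. By Theorem~\ref{additive}, we can fix $f$ and choose $\ov h$ so that $\ov x$ is admissible and is orthogonal and transverse to $\ov{X^h}$. Orthogonality says that the equations hold modulo $\pi$. No non-trivial linear combination of $P_1(\ov x),\dots,P_{n-1}(\ov x)$ is scalar, so transversality says that the differentials \eqref{eq3} are independent. Theorem~\ref{hensel} gives a solution, and $N(x)=\cO^\times$ by Lemma~\ref{norm}(ii).
\end{proof}

\subsection{Scalars of intermediate order}

When $p$ divides $d$, the polynomial $\ov f$ is forced to be a $p$th power, and Lemma~\ref{norm}(ii) no longer gives $N(x)=\cO^\times$. However $f(1)=\det(1-x)$ lies in $N(x)$ whenever it is a unit, and if $d<n$ we have a spare coefficient with which to control it.

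\begin{lemma}\label{dmid}
If $1<d<n$, then $g$ is a commutator in $\SL_n(\cO)$.
\end{lemma}

\begin{proof}
Set $c_i=0$ for the multiples $i$ of $d$ with $d<i<n$. The remaining unknowns are $c_d$, the $c_i$ with $d\nmid i$, and $h$. To \eqref{eq1} and \eqref{eq2} we add the equation
\begin{equation}\label{eq5}
f(1)\det y=1.
\end{equation}
By \eqref{eq4}, its reduction is $f(1)=\ov z^{\,-n(n-1)/2}$. The reductions of \eqref{eq1} and \eqref{eq5} are thus independent linear equations in the $c_i$ alone. Their solution is
$$\ov f=T^n+\gamma T^{n-d}+(-1)^n$$
for a unique $\gamma\in k$.

Let $J=\{d,2d,\dots,n-d\}$. Then $J\subseteq\{1,\dots,n-2\}$, and $|J|\le n/2-1\le n-3$ because $n\ge4$. We have $P_d(\ov x)=\ov x^{\,d}$ and $P_i(\ov x)=\ov x^{\,i}+\gamma\ov x^{\,i-d}$ for the other $i\in J$. So the $P_i(\ov x)$ and the $\ov x^{\,i}$, with $i\in J$, are two bases of the same space. By Lemma~\ref{traces}, there is $\ov h$ for which the equations \eqref{eq2} hold modulo $\pi$ and the corresponding differentials \eqref{eq3} are independent.

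Since the reductions of \eqref{eq1} and \eqref{eq5} do not involve $h$, the differentials of the whole system are independent. Theorem~\ref{hensel} gives a solution, and $\det y=\det(1-x)^{-1}\in N(x)$.
\end{proof}

\subsection{Scalars of order $n$}

Now there are no equations \eqref{eq2}, and $\ov f=T^n+(-1)^n$. For every $h$ the equations \eqref{eq1} can be solved for the $c_i$, so we may use $h$ to adjust the determinant of $y$.

\begin{lemma}\label{dn}
If $d=n$, and $n$ or $q$ is odd, then $g$ is a commutator in $\SL_n(\cO)$.
\end{lemma}

\begin{proof}
If $n$ is odd, then $z^{n(n-1)/2}\equiv1\pmod{\pi^e}$, and we put $\delta=1$. Otherwise $q$ is odd. As the square of $z^{n(n-1)/2}$ is $1$ modulo $\pi^e$, there is then $\delta\in\{1,-1\}$ with $z^{n(n-1)/2}\equiv\delta\pmod{\pi^e}$. In this second case the irreducible factors of $\ov f=T^n+1$ have multiplicity a power of $p$, which is odd. So in both cases $\delta\in N(x)$ whenever \eqref{eq1} holds, by Lemma~\ref{norm}(ii). It is therefore enough to solve \eqref{eq1} together with $\det y=\delta$. By \eqref{eq4}, the latter equation has the form $M=\mu$ for a fixed $\mu\in\cO$.

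We calculate $\ov M$ at $\ov f=T^n+(-1)^n$. Write $Z=X^h$, with rows and columns indexed by $0,\dots,n-1$. Then
$$z^{-j}yv_j=\big(x(1+\pi^eZ)\big)^jv_0\equiv v_j+\pi^e\sum_{l=0}^{j-1}x^{j-l}Zv_l\pmod{\pi^{e+1}}.$$
The matrix $\ov x$ permutes the lines $\langle v_l\rangle$ cyclically, so modulo $\pi$ the $v_j$-coordinate of $x^{j-l}Zv_l$ is $Z_{ll}$. Hence
$$\ov M=\sum_{l=0}^{n-1}(n-1-l)\ov{Z_{ll}}.$$

As $\ov X$ is non-scalar, we may conjugate $g$ so that $X_{10}$ is a unit. Let $E$ be the matrix unit in position $(0,1)$, and restrict to $h=1+tE$ with $t$ unknown. Then $Z_{00}=X_{00}-tX_{10}$ and $Z_{11}=X_{11}+tX_{10}$, and the other diagonal entries are those of $X$. So $\ov M$ is an affine function of $t$ with non-zero slope $-\ov{X_{10}}$. The system consisting of \eqref{eq1} and $M=\mu$ therefore has a solution modulo $\pi$ with independent differentials, and Theorem~\ref{hensel} applies.
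\end{proof}

\begin{lemma}\label{two}
If $d=n$ and $\cO=\Z_2$, then $g$ is a commutator in $\SL_n(\Z_2)$.
\end{lemma}

\begin{proof}
Take $\pi=2$. The group $(\Z/2^e\Z)^\times$ has order $2^{e-1}$, so $n=2^a$ with $e\ge a+1$. Also $a\ge2$, as $(n,q)\ne(2,2)$. It follows that $z^{n/2}\equiv1\pmod{2^{a+1}}$, and then \eqref{eq4} gives $\det y\in1+2^{a+1}\Z_2$. We shall find a solution of \eqref{eq1} for which $N(x)$ contains this subgroup.

By Lemma~\ref{traces} with $J=\{1\}$, we can fix $h$ so that $\tr(\ov x\,\ov{X^h})=0$, where $\ov x$ is the companion matrix of $T^n+1$. Solve \eqref{eq1} for the $c_i$ by Theorem~\ref{hensel}. Then $L_1$ is even.

Let $1\le i<n$. The order of $z^i$ modulo $2^e$ is $2^{a-\val(i)}$, and it divides $2^{e-\val(z^i-1)}$. Hence $\val(\varepsilon_i)\ge a-\val(i)$. Together with \eqref{eq1}, this gives
$$c_i\in2\Z_2,\qquad ic_i\in2^a\Z_2,\qquad c_1\in2^{a+1}\Z_2.$$
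Put $\tau_j=\tr(x^j)$. As $c_n=1$, Newton's identities show by induction that $\tau_j\in2^a\Z_2$ for all $j\ge1$. They also give
$$\tau_1=-c_1\equiv0\quad\text{and}\quad\tau_n=-n-\sum_{i=1}^{n-1}c_i\tau_{n-i}\equiv2^a\pmod{2^{a+1}}.$$
Since $n$ is a power of $2$, there is a $j$ with $\tau_j\equiv0$ and $\tau_{2j}\equiv2^a\pmod{2^{a+1}}$.

Let $u=\det(1+2x^j)$. Then $u\in N(x)$ and $u\equiv1+2\tau_j\equiv1\pmod4$. For $l\ge3$ we have $2^l/l\in4\Z_2$, and so
$$\log u=\sum_{l\ge1}(-1)^{l-1}\frac{2^l}{l}\tau_{jl}\equiv2\tau_j-2\tau_{2j}\equiv2^{a+1}\pmod{2^{a+2}}.$$
The logarithm is an isomorphism from $1+4\Z_2$ to $4\Z_2$ which maps $1+2^{a+1}\Z_2$ onto $2^{a+1}\Z_2$. Hence $u$ is a topological generator of $1+2^{a+1}\Z_2$. As $N(x)$ is closed, $\det y\in N(x)$.
\end{proof}

The four lemmas of this section combine to give the following statement.

\begin{theorem}\label{scalar}
The element $g$ is a commutator in $\SL_n(\cO)$, except possibly when $q$ and $n$ are both even, $d=n$ and $\cO\ne\Z_2$.\qed
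\end{theorem}

The exception cannot be removed altogether. The obstruction is the one found by Thompson \cite{Thompson} over fields.

\begin{lemma}\label{sharp}
Let $\cO$ be the ring of integers of an extension $K$ of $\Q_2$ of odd degree. Suppose that $n\equiv2\pmod4$ and that $n/2$ divides $q-1$. Then $\SL_n(\cO)$ does not have the Ore property.
\end{lemma}

\begin{proof}
The ring $\cO$ contains a root of unity $\zeta$ of order $n$. Suppose that the scalar matrix $\zeta$ is a commutator, say $bab^{-1}=\zeta a$ with $a,b\in\SL_n(\cO)$. Then $a$ is conjugate to $\zeta a$, so its characteristic polynomial is $T^n+1$. The same is true of $b$. As $n/2$ is odd, $a^{n/2}$ and $b^{n/2}$ anticommute, and both have square $-1$. Thus $K^n$ is a module for Hamilton's quaternions over $K$. These form a division algebra because $[K:\Q_2]$ is odd, and so $4$ divides $n$, a contradiction.
\end{proof}

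\section{Proof of Theorem~\ref{main}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $g\in\SL_n(\cO)$ be non-scalar. If $\ov g$ is non-scalar, then $g$ is a commutator by Theorem~\ref{nonscalar}. If $\ov g$ is scalar, then $g$ is a commutator by Theorem~\ref{scalar}, unless $q$ and $n$ are even, $\cO\ne\Z_2$, and $(\cO/\pi^e\cO)^\times$ has an element of order $n$. The order of this group is $(q-1)q^{e-1}$, so the odd part of $n$ would then divide $q-1$. This situation is excluded by each of (i), (ii) and (iii).

The group $\SL_n(\cO)$ is compact, so its set of commutators is closed. A scalar $z\in\SL_n(\cO)$ is the limit, as $e\to\infty$, of the non-scalar elements $z(1+\pi^eE)$, where $E$ is an off-diagonal matrix unit. Hence $z$ is also a commutator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} to $\cO=\Z_p$, using (i) when $p$ is odd and (iii) when $p=2$.
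\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The Ore property passes to Cartesian products and to quotients. So by Theorem~\ref{main} it holds for $\SL_n(\widehat{\Z})=\prod_p\SL_n(\Z_p)$ and for its quotients $\SL_n(\Z/m\Z)$. For $n\ge3$, the congruence subgroup theorem \cite{BLS,Mennicke} states that every subgroup of finite index in $\SL_n(\Z)$ contains the kernel of reduction modulo some $m$. Hence every finite quotient of $\SL_n(\Z)$ is a quotient of some $\SL_n(\Z/m\Z)$.
\end{proof}

\end{document}
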